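\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\CC{{\mathbb{C}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[A short proof of Lladser's uniform formulae]{A short proof of Lladser's uniform formulae for coefficients of meromorphic functions in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lladser obtained uniform asymptotic formulae for the Taylor coefficients of a bivariate meromorphic function near a direction where the amplitude of the associated Laplace integral changes its degree of vanishing. His proof rests on Levinson's polynomial canonical form. We give a self-contained proof that consists of one residue computation and one change of variable. It needs strict minimality at a single point only, and it gives all the coefficients in closed form.
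\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be analytic in an open polydisk $\Delta\subset\CC^2$ centered at the origin, with $H(0,0)\ne0$, and write $[z^rw^s]F$ for the Taylor coefficients of $F=G/H$. A zero $(\zeta,\omega)\in\Delta$ of $H$ is called \emph{strictly minimal} when $\zeta\omega\neq0$ and $H$ has no other zero with $|z|\le|\zeta|$ and $|w|\le|\omega|$.

Pemantle and Wilson~\cite{PW02} showed that a strictly minimal zero at which $H_w\ne0$ governs the coefficients along one direction of the $(r,s)$-lattice. Along it, $2\pi\zeta^r\omega^s[z^rw^s]F$ differs by an exponentially small amount from a Laplace integral $\int e^{-sf}a\,d\theta$. If the phase $f$ and the amplitude $a$ vanish at $\theta=0$ to degrees $n$ and $p$, this integral has an expansion in the powers $s^{-(j+1)/n}$, $j\ge p$. Their statement is uniform in the direction as long as $n$ and $p$ stay fixed.

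Lladser~\cite[Theorem 1]{Lla06} treated the case in which the degree of the amplitude jumps from $p$ to $q$ at one direction. His proof has three stages. Two lemmas on zero-free regions lead to the Laplace integral, uniformly over a compact set of minimal zeros. Levinson's canonical form~\cite{Lev60}, with a uniqueness theorem and a refinement, then turns the amplitude into a polynomial. Finally, a second change of variable and a shift of contour bring each resulting integral to standard form.

Lladser also observed that a formula of similar shape results from cutting the Taylor series of the amplitude into pieces and applying his theorem to each piece~\cite[Remark 3]{Lla06}. Raichev and Wilson~\cite{RW08} later proved that the Pemantle--Wilson expansion is uniform on compact sets of directions, whether or not the amplitude vanishes. They used a covering argument and general theorems on Fourier--Laplace integrals. Together these two ideas form the shortest route that we know of in the literature.

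In this paper we prove Lladser's theorem directly from the residue theorem, the inverse function theorem and Euler's integral for the Gamma function. The proof is simpler than either route above for three reasons.
\begin{enumerate}
\item The amplitude needs neither a normal form nor a decomposition. We expand the whole integral once. The terms of index $p,\dots,q-1$ in this expansion serve as the corresponding terms of Lladser's formula, and the remainder serves as its last term.
\item Minimality is used at one point only. All estimates at nearby points follow by continuity, so there is no compact set of minimal zeros over which constants must be made uniform.
\item At those nearby points, the sign of $\Re f$ is needed only at the two ends of the interval of integration. There are no cutoff functions and no connecting arcs to estimate, and one calculation covers both parities of $n$.
\end{enumerate}

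The tools are classical. Lemma~\ref{lem:integral} is a version of \cite[Lemma 4.1]{PW02}, proved by first extracting the coefficient of $w^s$, in the manner of Bender~\cite{Ben73}. Lemma~\ref{lem:laplace} is Laplace's method for contour integrals, carried out with a parameter. The device of straightening the path in the new variable is taken from Olver~\cite[Chapter 4, \S6]{Olv74}, and the formula for the coefficients is Perron's~\cite{Per17}; see O'Sullivan~\cite{OS19} for an account of both. Our contribution is to show that these suffice for the whole theorem, under a weaker hypothesis.

\section{Definitions and Main Result with an Application}

Fix a strictly minimal zero $(\zeta_c,\omega_c)$ of $H$ with $H_w(\zeta_c,\omega_c)\ne0$. Near this point the zero set of $H$ is the graph $w=g(z)$ of an analytic function. The direction attached to the zero $(\zeta,g(\zeta))$ is $r/s=d(\zeta)$, where
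\[
d(\zeta):=-\frac{\zeta g'(\zeta)}{g(\zeta)}=\frac{\zeta H_z(\zeta,g(\zeta))}{g(\zeta)H_w(\zeta,g(\zeta))}\,.
\]
With $z=\zeta e^{i\theta}$, the amplitude and the phase are
\begin{equation}\label{def:af}
a(\zeta,\theta):=\frac{-G(z,g(z))}{g(z)\,H_w(z,g(z))}\,,\qquad
f(\zeta,\theta):=\ln\frac{g(z)}{g(\zeta)}+i\theta\,d(\zeta)\,.
\end{equation}
Both are analytic near $(\zeta_c,0)$. Logarithms and powers always take their principal values.

\begin{definition}[\cite{Lla06}]\label{def:degree}
Let $0\le p\le q$, and let $U(\zeta,\theta)=\sum_jU_j(\zeta)\theta^j$ be analytic near $(\zeta_c,0)$. Then $U$ has a \emph{$p$-to-$q$ change of degree} if $U_j\equiv0$ for $j<p$, $U_j(\zeta_c)=0$ for $j<q$, and $U_q(\zeta_c)\ne0$. When $p=q$, it \emph{vanishes to constant degree} $p$.
\end{definition}

Suppose that $f$ vanishes to constant degree $n$. We put $u(\zeta):=[\theta^n]f(\zeta,\theta)$ and, for $j\ge0$,
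\[
\nu_j:=\frac{j+1}{n}\,,\qquad
D(j,n):=\begin{cases}
1,& n\text{ even},\\
\exp\bigl(-i\pi\nu_j\sign\{i\,u(\zeta_c)\}\bigr),& n\text{ odd}.
\end{cases}
\]
(We will see that $i\,u(\zeta_c)$ is real when $n$ is odd.) We also put
\begin{align}
\label{def:A}
A_j(\zeta)&:=[\theta^j]\;a(\zeta,\theta)\left(\frac{f(\zeta,\theta)}{u(\zeta)\,\theta^n}\right)^{-\nu_j},\\
\label{def:E}
E_j(\zeta;s)&:=u(\zeta)^{-\nu_j}\bigl(1+(-1)^jD(j,n)\bigr)\frac{\Gamma(\nu_j)}{n}\,s^{-\nu_j}.
\end{align}
In an expansion in the powers $s^{-\nu_j}$, the sign $\approx$ means that for every $N$ the error left by the terms with $j<N$ is $O(s^{-\nu_N})$ as $s\to\infty$.

\begin{theorem}\label{thm:main}
Assume that $a$ has a $p$-to-$q$ change of degree and that $f$ vanishes to constant degree $n$. Then there are a constant $C>0$, a disk $Z$ centered at $\zeta_c$, and functions $A_k(\zeta)$, $B_k(\zeta;s)$ and $c_k(\zeta;j)$, for $p\le k\le q$ and $j\ge k$, all analytic in $\zeta\in Z$, with the following properties.
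\begin{enumerate}
\item[(i)] $A_k(\zeta_c)=0$ for $p\le k<q$, and $A_q(\zeta_c)\ne0$.
\item[(ii)] Uniformly for $\zeta\in Z$ and integers $r\ge0$, $s\ge1$ with $r/s=d(\zeta)$, and with $\omega=g(\zeta)$,
\[
[z^rw^s]F=\frac{\zeta^{-r}\omega^{-s}}{2\pi}\left\{\sum_{k=p}^qA_k(\zeta)B_k(\zeta;s)+O(e^{-Cs})\right\}.
\]
\item[(iii)] Uniformly for $\zeta\in Z$,
\[
B_k(\zeta;s)\approx\sum_{j=k}^\infty c_k(\zeta;j)\bigl(1+(-1)^jD(j,n)\bigr)\frac1n\,\Gamma\!\left(\frac{j+1}{n}\right)s^{-(j+1)/n}.
\]
\end{enumerate}
Explicitly, one may take $A_k$ as in \eqref{def:A}, $B_k=E_k$ for $k<q$, and $c_q(\zeta;j)=u(\zeta)^{-\nu_j}A_j(\zeta)/A_q(\zeta)$.
\end{theorem}

\noindent{\bf Remark 1:} In \cite{Lla06} one is also given a compact set $K$ of strictly minimal simple zeros containing $(\zeta_c,\omega_c)$. To each $(r,s)$ in the corresponding cone of directions is assigned a point $(\zeta,\omega)\in K$ with that direction, which is required to tend to $(\zeta_c,\omega_c)$ as $r/s\to d(\zeta_c)$. For $r/s$ close to $d(\zeta_c)$ this point satisfies $\zeta\in Z$, $\omega=g(\zeta)$ and $r/s=d(\zeta)$. Hence Theorem~\ref{thm:main} contains \cite[Theorem 1]{Lla06}. Our coefficients also have the normalizations recorded there:
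\[
A_p=[\theta^p]a,\qquad A_q(\zeta_c)=[\theta^q]a(\zeta_c,\theta),\qquad c_k(\zeta;k)=u(\zeta)^{-\nu_k}.
\]
Properties (i)--(iii) do not determine the coefficients. The particular choice described in Remarks 1 and 2 of \cite{Lla06} is recovered in Section~\ref{sec:canonical}.

\medskip
\noindent{\bf Remark 2:} From \eqref{def:af} we have
\[
a(\zeta,\theta)=a(\zeta e^{i\theta},0),\qquad f_\theta(\zeta,\theta)=i\{d(\zeta)-d(\zeta e^{i\theta})\},
\]
so that $[\theta^2]f=\zeta d'(\zeta)/2$. If $[\theta^0]a$ vanishes identically then so does $a$, and if $[\theta^2]f$ vanishes identically then so does $f$. Read literally, the hypotheses therefore force $p=0$ and $n=2$.

One could instead ask the coefficients of degree below $p$ in $a$, and below $n$ in $f$, to vanish only at the points of $K$. By the identity theorem, the only new case is that in which $(\zeta_c,\omega_c)$ is isolated in $K$. The proof below makes no use of $p=0$ or $n=2$, so it covers this case too: keep $\zeta=\zeta_c$ throughout and regard all coefficients as constants.

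\medskip
\noindent{\bf Application. (Lagrange Inversion.)} The coefficients $[z^r](1-z)^{-s}(1-2z)$, studied in \cite[Application 2]{Lla06}, correspond to $G=1-2z$ and $H=1-w/(1-z)$. Here
\[
\zeta=\frac r{r+s},\qquad \omega=1-\zeta,\qquad u=\frac{\zeta}{2(1-\zeta)^2},
\]
and $a=1-2\zeta e^{i\theta}$ has a $0$-to-$1$ change of degree at $\zeta_c=1/2$. Since
\[
\frac{f}{u\,\theta^2}=1+\frac{i(1+\zeta)}{3(1-\zeta)}\,\theta-\frac{1+4\zeta+\zeta^2}{12(1-\zeta)^2}\,\theta^2+\cdots,
\]
formula \eqref{def:A} gives
\[
A_0=1-2\zeta,\qquad A_2=-\frac{2\zeta^2}{1-\zeta}-\frac{(1-2\zeta)(1-\zeta+\zeta^2)}{12(1-\zeta)^2}\,.
\]
The terms $E_j$ of odd index vanish. Thus, uniformly for $r/s$ near $1$,
\[
[z^r](1-z)^{-s}(1-2z)=\frac{\zeta^{-r}\omega^{-s}}{2\sqrt{\pi us}}\left\{A_0+\frac{A_2}{2us}+O(s^{-2})\right\}.
\]
For $r=s$ the leading term is $-4^{s-1}\pi^{-1/2}s^{-3/2}$, as in \cite{Lla06}. The coefficients are rational in $\zeta$, whereas those produced by the canonical form involve $\ln(2\zeta)$.\hfill$\Box$

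\section{Proof of the Main Result}

We first choose $\epsilon>0$ small enough for both lemmas below, and then restrict $\zeta$ to a small enough disk about $\zeta_c$. Implied constants do not depend on $r$, $s$ or $\zeta$. Define
\[
\Sigma(\zeta;s):=\int_{-\epsilon}^{\epsilon}e^{-sf(\zeta,\theta)}a(\zeta,\theta)\,d\theta\,,
\]
which is analytic in $\zeta$.

\subsection{Reduction to a parameter-dependent integral}

\begin{lemma}\label{lem:integral}
For every small enough $\epsilon>0$ there is $C>0$ such that
\[
2\pi\,\zeta^r\omega^s\,[z^rw^s]F=\Sigma(\zeta;s)+O(e^{-Cs})
\]
whenever $\zeta$ is near $\zeta_c$, $\omega=g(\zeta)$ and $r/s=d(\zeta)$. Moreover, $\Re f(\zeta_c,\theta)>0$ for small real $\theta\ne0$.
\end{lemma}

\begin{proof}
Since $H(z,0)\ne0$ for $|z|\le|\zeta_c|$, the functions $F_s(z):=[w^s]F(z,w)$ are analytic in a common larger disk. Hence, for $\zeta$ near $\zeta_c$,
\begin{equation}\label{eq:cauchy}
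2\pi\,\zeta^r\,[z^rw^s]F=\int_{-\pi}^{\pi}F_s(\zeta e^{i\theta})\,e^{-ir\theta}\,d\theta\,.
\end{equation}

Choose $R$ slightly larger than $|\omega_c|$, so that the simple zero $\omega_c$ is the only zero of $H(\zeta_c,\cdot)$ in $|w|\le R$. By Rouch\'e's theorem, for $z$ near $\zeta_c$ the only zero of $H(z,\cdot)$ in this disk is the simple zero $g(z)$. The residue theorem, applied to $F(z,w)w^{-s-1}$ on $|w|=R$, gives for small $\epsilon$
\[
F_s(\zeta e^{i\theta})=a(\zeta,\theta)\,g(\zeta e^{i\theta})^{-s}+O(R^{-s}),\qquad|\theta|\le\epsilon\,.
\]

By strict minimality, $H(\zeta_ce^{i\theta},w)$ has no zero on the compact set where $\epsilon\le|\theta|\le\pi$ and $|w|\le|\omega_c|$. By continuity there is $R_1\in(|\omega_c|,R]$ such that $H(\zeta e^{i\theta},w)$ is bounded away from zero for these $\theta$, for $|w|\le R_1$ and for $\zeta$ near $\zeta_c$. Cauchy's inequality then gives
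\[
F_s(\zeta e^{i\theta})=O(R_1^{-s}),\qquad\epsilon\le|\theta|\le\pi\,.
\]
Insert both estimates in \eqref{eq:cauchy} and multiply by $\omega^s$. The first claim follows, because $\omega^sg(\zeta e^{i\theta})^{-s}e^{-ir\theta}=e^{-sf(\zeta,\theta)}$, and $|\omega|\le e^{-C}R_1$ for some $C>0$ and all $\zeta$ near $\zeta_c$.

Strict minimality also shows that $\ln|g(\zeta_ce^{i\theta})/\omega_c|$ is positive for small real $\theta\ne0$. Its derivative at $\theta=0$, which is $\Im d(\zeta_c)$, must therefore vanish. So this logarithm equals $\Re f(\zeta_c,\theta)$.
\end{proof}

\subsection{Asymptotic analysis}

The next lemma assumes nothing about the zeros of the amplitude.

\begin{lemma}\label{lem:laplace}
Let $a$ and $f$ be any functions analytic near $(\zeta_c,0)$ such that $f$ vanishes to constant degree $n$ and $\Re f(\zeta_c,\theta)>0$ for small real $\theta\ne0$. Then $A_j$ and $E_j$ are analytic in a disk about $\zeta_c$ that does not depend on $j$. For every small enough $\epsilon>0$,
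\[
\Sigma(\zeta;s)\approx\sum_{j=0}^\infty A_j(\zeta)E_j(\zeta;s)
\]
uniformly for $\zeta$ near $\zeta_c$.
\end{lemma}

\begin{proof}
Letting $\theta\to0^\pm$ in $\Re f(\zeta_c,\theta)/|\theta|^n>0$ shows that $u(\zeta_c)$ and $(-1)^nu(\zeta_c)$ have nonnegative real parts. So the powers of $u$ are analytic near $\zeta_c$. If $n$ is odd, then $u(\zeta_c)$ is purely imaginary and $\arg(-u)=\arg u+\pi\sign\{i\,u(\zeta_c)\}$ near $\zeta_c$. For either parity,
\begin{equation}\label{eq:D}
\bigl((-1)^nu\bigr)^{-\nu_j}=D(j,n)\,u^{-\nu_j}.
\end{equation}

Put $h:=\bigl(f/(u\theta^n)\bigr)^{1/n}$ and $y:=\theta h$, so that $h(\zeta,0)=1$ and $f=uy^n$. By the inverse function theorem, $a\,d\theta=b(\zeta,y)\,dy$ with $b$ analytic and bounded for $\zeta$ near $\zeta_c$ and $|y|<2\rho$, for some $\rho>0$. Residues are invariant under a change of variable, so
\[
[y^j]\,b=\Res_{\theta=0}\frac{a}{(\theta h)^{j+1}}=A_j\,.
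\]

Take $\epsilon$ so small that this change of variable is valid, with $|y|\le\rho$ and $\Re(h^n)>0$, for $|\theta|\le\epsilon$. For $\sigma=\pm1$ put
\[
Y:=\epsilon\,h(\zeta,\sigma\epsilon),\qquad W:=f(\zeta,\sigma\epsilon)=\sigma^nuY^n.
\]
By continuity, $\Re W\ge\delta$ for some $\delta>0$ and all $\zeta$ near $\zeta_c$. Let $\Sigma_\sigma$ be the part of $\Sigma$ where $\theta$ has sign $\sigma$. In the variable $y$ its integrand is analytic in a disk, so the path may be replaced by the segment $y=\sigma Yx$, $0\le x\le1$:
\[
\Sigma_\sigma=Y\int_0^1e^{-sWx^n}\,b(\zeta,\sigma Yx)\,dx\,.
\]

Extend $x\mapsto b(\zeta,\sigma Yx)$ by zero to $x>1$. For each $N$, the extended function equals $\sum_{j<N}A_j(\sigma Yx)^j+O(x^N)$ on all of $[0,\infty)$. This is Taylor's theorem for $x\le1$, and it is trivial for $x>1$. We integrate term by term using Euler's integral
\[
\int_0^\infty x^je^{-\lambda x^n}dx=\frac{\Gamma(\nu_j)}{n}\,\lambda^{-\nu_j},\qquad\Re\lambda>0,
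\]
with $\lambda=sW$ for the main terms and $\lambda=s\delta$ to bound the error. This gives
\[
\Sigma_\sigma=\sum_{j<N}A_j\,\sigma^j\,Y^{j+1}W^{-\nu_j}\,\frac{\Gamma(\nu_j)}{n}\,s^{-\nu_j}+O(s^{-\nu_N}).
\]
Both $W$ and $Y^n$ lie in the open right half-plane, and $Y$ is the principal $n$th root of $Y^n$. Hence
\[
Y^{j+1}W^{-\nu_j}=(W/Y^n)^{-\nu_j}=(\sigma^nu)^{-\nu_j}.
\]
Adding the cases $\sigma=\pm1$ and using \eqref{eq:D} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{def:A}, $A_j$ equals $[\theta^j]a$ plus a linear combination, with analytic coefficients, of the $[\theta^m]a$ with $m<j$. Therefore $A_j\equiv0$ for $j<p$, $A_j(\zeta_c)=0$ for $j<q$, and $A_q(\zeta_c)=[\theta^q]a(\zeta_c,\theta)\neq0$. This proves (i). On a disk where $A_q$ is bounded away from zero, define
\[
B_k:=E_k\quad(p\le k<q),\qquad B_q:=\frac1{A_q}\Bigl(\Sigma-\sum_{k=p}^{q-1}A_kE_k\Bigr).
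\]
These functions are analytic in $\zeta$ and $\sum_{k=p}^qA_kB_k=\Sigma$, so (ii) is Lemma~\ref{lem:integral}. For $k<q$, (iii) holds with a single term. For $k=q$, Lemma~\ref{lem:laplace} gives $B_q\approx\sum_{j\ge q}(A_j/A_q)E_j$, which is (iii).
\end{proof}

\subsection{The canonical coefficients}\label{sec:canonical}

The proof of Theorem~\ref{thm:main} is complete and does not use this subsection. We add it to show that the particular coefficients of \cite[Remarks 1 and 2]{Lla06} can also be obtained without quoting Levinson's theorem. They are defined by the following lemma, which is due to Levinson~\cite{Lev60} and Lladser~\cite{Lla06}. We prove it by the standard method of linearization.

\begin{lemma}\label{lem:canonical}
If $a$ has a $p$-to-$q$ change of degree, there are unique analytic germs $\tilde A_p(\zeta),\dots,\tilde A_q(\zeta)$ and $\alpha(\zeta,\theta)=\theta+O(\theta^2)$ such that $\tilde A_k(\zeta_c)=0$ for $k<q$ and
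\[
\int_0^\theta a(\zeta,t)\,dt=\sum_{k=p}^q\frac{\tilde A_k(\zeta)}{k+1}\,\alpha^{k+1}.
\]
\end{lemma}

\begin{proof}
At $\zeta=\zeta_c$ there is exactly one solution. It has $\tilde A_q(\zeta_c)=[\theta^q]a(\zeta_c,\theta)\ne0$ and $\alpha=\theta v(\theta)$, where $v$ is found by taking a $(q+1)$th root with $v(0)=1$. Let $X$ be the Banach algebra of bounded analytic functions on a small disk about $\theta=0$, in which $v$ is invertible. With $\alpha=\theta(1+\theta\eta)$, the equation becomes
\[
\sum_{k=p}^q\frac{\tilde A_k}{k+1}\,\theta^{k-p}(1+\theta\eta)^{k+1}=\theta^{-p-1}\int_0^\theta a(\zeta,t)\,dt\,.
\]
The right side is an analytic function of $\zeta$ with values in $X$. The left side is a polynomial map $\CC^{q-p+1}\times X\to X$ of $(\tilde A,\eta)$, whose derivative at the solution just found is
\[
(\dot A,\dot\eta)\mapsto\sum_{k=p}^q\frac{\dot A_k}{k+1}\,\theta^{k-p}v^{k+1}+\tilde A_q(\zeta_c)\,\theta^{q-p+1}v^q\,\dot\eta\,.
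\]
This map is bijective: the first $q-p+1$ Taylor coefficients of the image determine $\dot A$ through a triangular system, and what remains determines $\dot\eta$. The analytic inverse function theorem in Banach spaces gives existence and local uniqueness. The disk may be taken arbitrarily small, so the germs are unique.
\end{proof}

Differentiating in $\theta$ gives $a=\sum_k\tilde A_k\,\alpha^k\alpha_\theta$. For small $\epsilon$ it follows that $\Sigma=\sum_k\tilde A_k\tilde B_k$, where $\tilde B_k:=\int_{-\epsilon}^\epsilon e^{-sf}\alpha^k\alpha_\theta\,d\theta$. Lemma~\ref{lem:laplace}, applied to the amplitude $\alpha^k\alpha_\theta=\theta^k+\cdots$, shows that $\tilde B_k$ satisfies (iii) with
\[
c_k(\zeta;j)=u^{-\nu_j}\,[y^j]\,\alpha^k\frac{\partial\alpha}{\partial y}=[\beta^j]\,\alpha^k\frac{\partial\alpha}{\partial\beta}\,,\qquad\beta:=u^{1/n}y\,.
\]
Thus (i)--(iii) also hold with exactly the coefficients of \cite{Lla06}.

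\end{document}
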